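\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{On Exact Constants and Rates in the Merging of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} Davydov and Rotar proved that two sequences of
distributions, tight or not, merge in the L\'{e}vy-Prokhorov metric if and
only if they merge on each bounded uniformly continuous function. We turn this
equivalence into an inequality and find its best constant for every complete
separable metric space. For the L\'{e}vy-Prokhorov, bounded Lipschitz and
Kantorovich metrics, the upper limit of the distance is at most $\kappa$ times
the discrepancy detected by a fixed test set or function, where
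$\kappa\in[1,3]$ is determined by point masses alone. It equals $1$ in
$\mathbb{R}^{d}$, $\sqrt{2}$ in $\ell_{2}$, and $3$ in $C[0,1]$. For the
Kantorovich metric, the inequality survives an unbounded normalization if and
only if the space is purely $1$-unrectifiable. In particular, every
Lipschitz-free space with the Schur property is $3$-Schur, which answers a
question of C\'{u}th and Kalenda.
\end{quote}

\section{Introduction and results}

\subsection{Background and Motivation}

Two sequences of distributions $\{P_{n}\}$ and $\{Q_{n}\}$ are said to merge
if $P_{n}-Q_{n}\rightarrow 0$ in a suitable sense. Neither sequence has to
converge, or even to be tight. One may understand merging through a
probability metric, or through test functions taken one at a time; see Dudley
\cite[Chapter 11]{dudley} and D'Aristotile, Diaconis, and Freedman \cite{ddf}.
The main theorem of Davydov and Rotar \cite[Theorem 1]{dr} reconciles the two
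approaches. In a complete separable metric space, the L\'{e}vy-Prokhorov
distance $\pi(P_{n},Q_{n})$ tends to zero if and only if
\[
\int f\,d(P_{n}-Q_{n})\rightarrow 0
\]
for every bounded uniformly continuous $f$. This also follows from an earlier
theorem of Pachl \cite{pachl}; see \cite{pachl2} for the history, and van
Handel \cite{handel} and Hille, Szarek, Worm, and Ziemla\'{n}ska \cite{hille}
for other proofs and variants.

The theorem leaves two questions.

\begin{description}
\item[Q1.] If each test function shows a small, but not vanishing,
discrepancy in the limit, how far apart can $P_{n}$ and $Q_{n}$ remain?

\item[Q2.] If the discrepancy is of order $1/c_{n}$, where
$c_{n}\rightarrow\infty$, does the same bound hold after multiplication by
$c_{n}$?
\end{description}

Some loss is unavoidable. Let $\{e_{n}\}$ be the standard basis of $\ell_{2}$,
and let $P_{n}$ and $Q_{n}$ be concentrated at $e_{n}$ and $-e_{n}$. For each
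$n$, there is a $1$-Lipschitz function with $f(e_{n})-f(-e_{n})=2$. However,
$e_{n}$ is at distance $\sqrt{2}$ from $-e_{m}$ for $m\neq n$, and so a
\textit{fixed} $1$-Lipschitz function detects at most $\sqrt{2}$ in the limit.

What is known about Q1 and Q2 comes from Banach space theory. The
Lipschitz-free space $\mathcal{F}(M)$ over a metric space $M$ is the
completion of the finitely supported signed measures of total mass zero in the
norm $\sup\int f\,d\mu$, the supremum being taken over $1$-Lipschitz $f$. Its
dual consists of the Lipschitz functions modulo constants. A Banach space has
the Schur property if its weakly null sequences are norm null. It is
\textit{$c$-Schur} if
\begin{equation}
\limsup_{n}\|\mu_{n}\|\leq c\sup_{\|f\|\leq 1}\limsup_{n}
|\langle f,\mu_{n}\rangle|  \label{schur}
\end{equation}
for every bounded sequence $\{\mu_{n}\}$, where $f$ ranges over the dual
space. (This is equivalent to the original definition of Kalenda and
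Spurn\'{y} \cite{ks}; see \cite[Lemma 2.1]{ck}.)

A metric space is \textit{purely $1$-unrectifiable} if it contains no
bi-Lipschitz copy of a compact subset of the line of positive Lebesgue
measure. Following work of Kalton \cite{kalton} and the compact reduction of
\cite{anpp}, Aliaga, Gartland, Petitjean, and Proch\'{a}zka
\cite[Theorem C]{agpp} proved that, for a complete $M$, the space
$\mathcal{F}(M)$ has the Schur property if and only if $M$ is purely
$1$-unrectifiable. Their theorem gives no constant in (\ref{schur}). For such
$M$, the constant $1$ is known when closed bounded sets are compact (Petitjean
\cite{petitjean} combined with \cite{agpp}), and when $M$ embeds in an
$\mathbb{R}$-tree \cite{ck}. Kalenda \cite{kalenda} constructed a uniformly
discrete $M$ which requires $c=3$.

The closest result to ours is due to C\'{u}th and Kalenda
\cite[Theorem 1.1]{ck}: $\mathcal{F}(M)$ is $3$-Schur for every uniformly
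discrete $M$. By rounding the measures to a net, one can derive from it the
bound $3$ in Q1 for the Kantorovich metric. This does not give the best
constant for a particular space, and the rounding error makes the argument
useless for Q2. C\'{u}th and Kalenda ask whether $\mathcal{F}(M)$ is $3$-Schur
for every complete purely $1$-unrectifiable $M$ \cite[Question 1.2]{ck}, and
single out discrete spaces and snowflakes of Banach spaces as open cases
\cite[Question 1.3]{ck}.

Below, we answer Q1 with the best constant for \textit{each} space and for
each of three standard metrics. In all cases, point masses turn out to be the
worst distributions. For the Kantorovich metric, we answer Q2 for every space
and every normalization, with the same constant. The questions from \cite{ck}
are settled as a consequence.

\subsection{Main Results}

\subsubsection{A constant of the space}

Throughout, $(\HH,\rho)$ is a complete separable metric space with at least
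two points, $o\in\HH$ is fixed, and all measures are Borel. We write
$\Psi_{n}=P_{n}-Q_{n}$ and $A^{t}=\{x:\rho(x,A)\leq t\}$. For a function $f$
and $x\neq y$, put
\[
Df(x,y)=\frac{f(x)-f(y)}{\rho(x,y)},\qquad \|f\|_{L}=\sup|Df|.
\]
The modulus of continuity of $f$ is $\omega_{f}$, and $\overline{\mathcal{C}}$
is the class of bounded uniformly continuous functions.

Let $\kappa(\rho)$ be the least constant such that
\begin{equation}
\inf_{n}\rho(x_{n},y_{n})\leq\kappa(\rho)\,\sup_{n<m}\rho(x_{n},y_{m})
\label{kappa}
\end{equation}
for all sequences of points $\{x_{n}\}$ and $\{y_{n}\}$. Constant sequences
and the inequality
$\rho(x_{2},y_{2})\leq\rho(x_{2},y_{3})+\rho(x_{1},y_{3})+\rho(x_{1},y_{2})$
show that
\[
1\leq\kappa(\rho)\leq 3.
\]
Along with $\rho$, we use the metrics
\[
\rho_{\pi}=\min\{\rho,1\},\qquad \rho_{\beta}=\frac{2\rho}{2+\rho}.
\]

\textbf{Remarks.} Denote the infimum and the supremum in (\ref{kappa}) by
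$\sigma$ and $\tau$. If $\tau<\infty$, both sequences are bounded. Passing to
a subsequence can only increase $\sigma$ and decrease $\tau$.

\begin{enumerate}
\item If closed bounded sets are compact, we may assume that both sequences
converge, and so $\kappa=1$. This covers $\mathbb{R}^{d}$.

\item In $\ell_{p}$, $1\leq p<\infty$, we have $\kappa=2^{1-1/p}$. Indeed, we
may assume that $x_{n}\rightarrow x$ and $y_{n}\rightarrow y$ coordinatewise,
$\|x_{n}-x\|\rightarrow a$, and $\|y_{n}-y\|\rightarrow b$. For a bounded
sequence $z_{n}$ tending to zero coordinatewise,
$\|z+z_{n}\|^{p}-\|z_{n}\|^{p}\rightarrow\|z\|^{p}$. Hence
\[
\sigma^{p}\leq\|x-y\|^{p}+(a+b)^{p}\leq
2^{p-1}\left(\|x-y\|^{p}+a^{p}+b^{p}\right)\leq 2^{p-1}\tau^{p}.
\]
Equality holds for $x_{n}=e_{n}$, $y_{n}=-e_{n}$.

\item In $c_{0}$, the points $x_{n}=e_{1}+\dots+e_{n-1}+2e_{n}$ and
$y_{n}=e_{1}+\dots+e_{n-1}-e_{n}$ give $\sigma=3$ and $\tau=1$. So $\kappa=3$
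in $c_{0}$, and also in $C[0,1]$, which contains $c_{0}$ isometrically.

\item Let $\omega$ be continuous, concave and non-decreasing, and vanish only
at $0$. Since $\omega(\kappa\tau)\leq\kappa\omega(\tau)$, we have
$\kappa(\omega\circ\rho)\leq\kappa(\rho)$. In particular, $\kappa(\rho_{\pi})$
and $\kappa(\rho_{\beta})$ do not exceed $\kappa(\rho)$. In a Banach space the
three constants coincide, as one sees by multiplying both sequences by a small
scalar. Also, $\kappa(\rho^{\alpha})=\kappa(\rho)^{\alpha}$ for
$0<\alpha<1$.
\end{enumerate}

\subsubsection{Test sets and the L\'{e}vy-Prokhorov metric}

With $A$ ranging over closed sets, let
\[
\Delta_{n}(t)=\sup_{A}\left(P_{n}(A)-Q_{n}(A^{t})\right),
\]
so that $\pi(P_{n},Q_{n})=\inf\{t>0:\Delta_{n}(t)\leq t\}$. If the set has to
be fixed before $n\rightarrow\infty$, we get instead
\[
\pi^{\ast}=\inf\Big\{t>0:\ \limsup_{n}\left(P_{n}(A)-Q_{n}(A^{t})\right)\leq t
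\text{ for every closed }A\Big\}.
\]

\begin{Theorem}
\label{th1}For any sequences of distributions $\{P_{n}\}$ and $\{Q_{n}\}$,
\begin{equation}
\pi^{\ast}\leq\limsup_{n}\pi(P_{n},Q_{n})\leq\kappa(\rho_{\pi})\,\pi^{\ast},
\label{pi}
\end{equation}
and for every space $\HH$ the constant $\kappa(\rho_{\pi})$ is the best
possible. Moreover,
\begin{equation}
\sup_{f\in\overline{\mathcal{C}},\ 0\leq f\leq 1}\ \limsup_{n}
\left|\int f\,d\Psi_{n}\right|=\lim_{t\downarrow 0}\,\limsup_{n}\Delta_{n}(t).
\label{identity}
\end{equation}
\end{Theorem}

\textbf{Remarks.}

\begin{enumerate}
\item The right side of (\ref{identity}) is at least
$\limsup_{n}\pi(P_{n},Q_{n})$, and it vanishes when
$\pi(P_{n},Q_{n})\rightarrow 0$. Thus, the theorem of Davydov and Rotar is the
case of (\ref{identity}) in which one side is zero.

\item By Strassen's theorem \cite[Section 11.6]{dudley}, $\Delta_{n}(t)$ is
the least probability of the event $\{\rho(X,Y)>t\}$ over all couplings of
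$P_{n}$ and $Q_{n}$. So, the left side of (\ref{identity}) measures exactly
the mass that cannot be coupled at vanishing distance.
\end{enumerate}

\subsubsection{Lipschitz test functions}

The bounded Lipschitz metric and the Kantorovich metric are
\[
\beta(P,Q)=\sup_{\|f\|_{L}+\|f\|_{\infty}\leq 1}\int f\,d(P-Q),\qquad
W(P,Q)=\sup_{\|f\|_{L}\leq 1}\int f\,d(P-Q).
\]
Whenever $W$ is used, the distributions are assumed to have finite first
moments. Let $\beta^{\ast}$ and $W^{\ast}$ be the suprema of
$\limsup_{n}|\int f\,d\Psi_{n}|$ over the same two classes of functions.

\begin{Theorem}
\label{th2}For any sequences of distributions $\{P_{n}\}$ and $\{Q_{n}\}$,
\begin{align}
\beta^{\ast}&\leq\limsup_{n}\beta(P_{n},Q_{n})\leq
\kappa(\rho_{\beta})\,\beta^{\ast},  \label{beta}\\
W^{\ast}&\leq\limsup_{n}W(P_{n},Q_{n})\leq\kappa(\rho)\,W^{\ast}.  \label{W}
\end{align}
For every space $\HH$, both constants are the best possible.
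\end{Theorem}

The distances between the point masses $\delta_{x}$ and $\delta_{y}$ in the
metrics $\pi$, $\beta$ and $W$ are $\rho_{\pi}(x,y)$, $\rho_{\beta}(x,y)$ and
$\rho(x,y)$, respectively. So one rule gives all three constants: restrict the
metric to point masses and compute $\kappa$.

\subsubsection{Rates of merging}

The next theorem answers Q2.

\begin{Theorem}
\label{th3}Let $\{c_{n}\}$ be a sequence of positive numbers.

\begin{enumerate}
\item[A.] If $\{c_{n}\}$ is bounded, or if $\HH$ is purely
$1$-unrectifiable, then for all $\{P_{n}\}$ and $\{Q_{n}\}$,
\begin{equation}
\limsup_{n}c_{n}W(P_{n},Q_{n})\leq\kappa(\rho)\sup_{\|f\|_{L}\leq 1}
\limsup_{n}c_{n}\left|\int f\,d\Psi_{n}\right|.  \label{rate}
\end{equation}
Unless $c_{n}\rightarrow 0$, the constant $\kappa(\rho)$ is the best possible.

\item[B.] In all other cases, there are finitely supported $P_{n}$ and $Q_{n}$
for which the left side of (\ref{rate}) equals $1$ and the right side equals
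$0$.
\end{enumerate}
\end{Theorem}

Part B is a reformulation of one direction of \cite[Theorem C]{agpp}, included
to show that Part A covers the whole possible range.

\begin{Corollary}
\label{cor1}Let $(M,\rho)$ be a complete purely $1$-unrectifiable metric space
with at least two points, not necessarily separable. Then $\mathcal{F}(M)$ is
$c$-Schur if and only if $c\geq\kappa(\rho)$. In particular, $\mathcal{F}(M)$
is $3$-Schur.
\end{Corollary}

For a modulus of continuity rougher than the Lipschitz one, the space needs no
restriction. In this case we obtain a version of \cite[Theorem 4]{dr} with an
arbitrary rate.

\begin{Corollary}
\label{cor2}Let $\omega$ be continuous, concave and non-decreasing, with
$\omega(0)=0$ and $\omega(h)/h\rightarrow\infty$ as $h\rightarrow 0$. Suppose
that $\omega(\rho(\cdot,o))$ is integrable with respect to each $P_{n}$ and
$Q_{n}$. Then, for any $\HH$ and any $c_{n}>0$,
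\[
\limsup_{n}\sup_{\omega_{f}\leq\omega}c_{n}\left|\int f\,d\Psi_{n}\right|\leq
\kappa(\omega\circ\rho)\sup_{\omega_{f}\leq\omega}\limsup_{n}
c_{n}\left|\int f\,d\Psi_{n}\right|.
\]
Unless $c_{n}\rightarrow 0$, the constant is the best possible.
\end{Corollary}

For example, take the metric $\|x-y\|^{\alpha}$, $0<\alpha<1$, on $\ell_{1}$,
$\ell_{2}$ and $c_{0}$, the spaces named in \cite[Question 1.3]{ck}. The best
Schur constants of the corresponding free spaces are $1$, $2^{\alpha/2}$ and
$3^{\alpha}$.

\subsubsection{A selection theorem}

All the upper bounds above come from the following substitute for the
Arzel\`{a}-Ascoli theorem. It replaces test functions depending on $n$ by a
single one, without any tightness.

\begin{Theorem}
\label{th4}Let $\|f_{n}\|_{L}\leq 1$ and $\sup_{n}|f_{n}(o)|<\infty$. Fix
$C>\kappa(\rho)$ and $\varepsilon>0$.

\begin{enumerate}
\item[A.] For any measures $\nu_{n}$ on $\HH$ with uniformly bounded masses,
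there is a function $g$ such that $\|g\|_{L}\leq C$ and
\[
\nu_{n}\{|g-f_{n}|>\varepsilon\}\leq\varepsilon\quad
\text{for infinitely many }n.
\]

\item[B.] Let $\HH$ be purely $1$-unrectifiable. For any measures
$\lambda_{n}$ on $\{(x,y)\in\HH^{2}:x\neq y\}$ with uniformly bounded masses,
there is a function $g$ such that $\|g\|_{L}\leq C$ and
\[
\lambda_{n}\{|Dg-Df_{n}|>\varepsilon\}\leq\varepsilon\quad
\text{for infinitely many }n.
\]
\end{enumerate}
\end{Theorem}

\section{Proofs}

In Section \ref{sec.deduce}, we deduce the other results from Theorem
\ref{th4}, which is proved in Section \ref{sec.select}. We use one deep result
on unrectifiability. Call a Lipschitz function $u$ on a compact metric space
\textit{flat} if $Du(x,y)\rightarrow 0$ uniformly as
$\rho(x,y)\rightarrow 0$. By \cite[Theorems A and 2.1]{agpp}:

\begin{description}
\item[(F)] A compact metric space $K$ is purely $1$-unrectifiable if and only
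if, for all $p\in K$ and $\eta>0$, there is a flat $u$ with $\|u\|_{L}\leq 1$
and $u(x)-u(p)\geq\rho(x,p)-\eta$ for all $x\in K$.
\end{description}

We also use McShane's theorem, by which a real Lipschitz function on a subset
extends to the whole space with the same Lipschitz constant.

\subsection{Proofs of Theorems \ref{th1} -- \ref{th3} and of the
corollaries\label{sec.deduce}}

\subsubsection{Two lemmas}

\begin{Lemma}
\label{lem.sets}If $t>0$ and $s>\kappa(\rho)t$, then
\[
\limsup_{n}\Delta_{n}(s)\leq\sup_{A\text{ closed}}\ \limsup_{n}
\left(P_{n}(A)-Q_{n}(A^{t})\right).
\]
\end{Lemma}

\textbf{Proof.} Pass to a subsequence, and choose non-empty closed sets
$A_{n}$, so that $P_{n}(A_{n})-Q_{n}(A_{n}^{s})$ converges to the left side.
Take $C>\kappa(\rho)$ and $\varepsilon>0$ with $Ct+2\varepsilon<s$. Apply
Theorem \ref{th4}A to $f_{n}=\min\{\rho(\cdot,A_{n}),s\}$ and
$\nu_{n}=P_{n}+Q_{n}$, and put
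\[
A=\{g\leq\varepsilon\},\qquad E_{n}=\{|g-f_{n}|\leq\varepsilon\}.
\]
Then $A_{n}\cap E_{n}\subset A$. On $A^{t}\cap E_{n}$ we have
$f_{n}\leq Ct+2\varepsilon<s$, so $A^{t}\cap E_{n}\subset A_{n}^{s}$. Hence,
for infinitely many $n$,
\[
P_{n}(A)-Q_{n}(A^{t})\geq P_{n}(A_{n})-Q_{n}(A_{n}^{s})-\varepsilon.
\]
It remains to let $\varepsilon\rightarrow 0$. $\blacksquare$

\begin{Lemma}
\label{lem.points}Let $d$ be one of $\pi$, $\beta$, $W$, and put
$\rho_{W}=\rho$. If $P_{n}=\delta_{x_{n}}$ and $Q_{n}=\delta_{y_{n}}$, then
$d(P_{n},Q_{n})=\rho_{d}(x_{n},y_{n})$ and
\[
d^{\ast}\leq\tau:=\sup_{n<m}\rho_{d}(x_{n},y_{m}).
\]
Consequently, no constant smaller than $\kappa(\rho_{d})$ is admissible in
(\ref{pi}), (\ref{beta}), or (\ref{W}).
\end{Lemma}

\textbf{Proof.} The first equality is clear for $\pi$ and $W$. For $\beta$, it
follows from
$\max_{0\leq l\leq 1}\min\{l\rho,2(1-l)\}=\rho_{\beta}$ and the test functions
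$\min\{l\rho(\cdot,y),2(1-l)\}-(1-l)$.

Let $d=\pi$. Since $\pi^{\ast}\leq 1$, we may assume $\tau<1$. Take $t>\tau$
and a closed $A$. Either $A$ contains no $x_{n}$, or $x_{n}\in A$ for some
$n$, and then $y_{m}\in A^{t}$ for all $m>n$. In both cases,
$\limsup_{n}(P_{n}(A)-Q_{n}(A^{t}))\leq 0$. So $\pi^{\ast}\leq\tau$.

Let $d=\beta$ or $W$, and $\tau<\infty$. Each test function from the
definition of $d$ satisfies $|f(x_{n})-f(y_{m})|\leq\tau$ for $n<m$. Hence the
sequence $(f(x_{n}),f(y_{n}))$ is bounded, and each of its limit points
$(a,b)$ satisfies $|a-b|\leq\tau$. So $d^{\ast}\leq\tau$.

Finally, $\limsup_{n}d(P_{n},Q_{n})\geq\inf_{n}\rho_{d}(x_{n},y_{n})$, so an
admissible constant must satisfy (\ref{kappa}) for $\rho_{d}$. $\blacksquare$

\subsubsection{Proof of Theorem \ref{th1}}

The first inequality in (\ref{pi}) is obvious, and the optimality is shown in
Lemma \ref{lem.points}. Replacing $\rho$ by $\rho_{\pi}$ changes neither $\pi$
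nor $\pi^{\ast}$, since both are at most $1$, and the sets $A^{t}$ with $t<1$
stay the same. Let $t>\pi^{\ast}$ and $s>\kappa(\rho_{\pi})t$. Lemma
\ref{lem.sets}, applied to $\rho_{\pi}$, gives
$\limsup_{n}\Delta_{n}(s)\leq t<s$. So $\pi(P_{n},Q_{n})\leq s$ for large $n$,
which proves (\ref{pi}).

We return to the metric $\rho$. Let $f\in\overline{\mathcal{C}}$ and
$0\leq f\leq 1$. Since
$\{f\geq u\}^{t}\subset\{f\geq u-\omega_{f}(2t)\}$,
\[
\int f\,dP_{n}=\int_{0}^{1}P_{n}\{f\geq u\}\,du\leq
\Delta_{n}(t)+\omega_{f}(2t)+\int f\,dQ_{n}.
\]
The same holds for $1-f$. Letting $n\rightarrow\infty$ and then
$t\rightarrow 0$, we get the inequality $\leq$ in (\ref{identity}).

Conversely, for a non-empty closed $A$, the function
$f=\max\{1-\rho(\cdot,A)/t,0\}$ satisfies
$\int f\,d\Psi_{n}\geq P_{n}(A)-Q_{n}(A^{t})$. By Lemma \ref{lem.sets}, the
left side of (\ref{identity}) is at least $\limsup_{n}\Delta_{n}(4t)$ for
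every $t>0$. $\blacksquare$

\subsubsection{Proof of Theorem \ref{th3}}

\textit{Part A.} We may assume that the right side of (\ref{rate}) is finite.
The Banach-Steinhaus theorem, in the space of Lipschitz functions vanishing at
$o$, shows that $c_{n}W(P_{n},Q_{n})$ is bounded. By the
Kantorovich-Rubinstein theorem \cite[Theorem 11.8.2]{dudley}, there are
couplings $\gamma_{n}$ of $P_{n}$ and $Q_{n}$ such that the measures
\[
\lambda_{n}(dx,dy)=c_{n}\,\rho(x,y)\,\gamma_{n}(dx,dy)
\]
have masses bounded by a constant $b$. They give no mass to the diagonal, and
for every Lipschitz $u$,
\begin{equation}
c_{n}\int u\,d\Psi_{n}=c_{n}\int(u(x)-u(y))\,d\gamma_{n}=\int Du\,d\lambda_{n}.
\label{repr}
\end{equation}
Pass to a subsequence, and choose $f_{n}$ with $\|f_{n}\|_{L}\leq 1$ and
$f_{n}(o)=0$, so that $c_{n}\int f_{n}\,d\Psi_{n}$ converges to the left side
of (\ref{rate}). Fix $C>\kappa(\rho)$ and $\varepsilon>0$.

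If $\HH$ is purely $1$-unrectifiable, take $g$ from Theorem \ref{th4}B. Since
$|Dg-Df_{n}|\leq C+1$ everywhere, (\ref{repr}) gives, for infinitely many $n$,
\[
c_{n}\left|\int(g-f_{n})\,d\Psi_{n}\right|\leq b\varepsilon+(C+1)\varepsilon.
\]

If $c_{n}\leq c$ for all $n$, take $g$ from Theorem \ref{th4}A, with $\nu_{n}$
the sum of the two marginals of $\lambda_{n}$. The pairs $(x,y)$ such that
$|g-f_{n}|\leq\varepsilon$ at both points contribute at most $2c\varepsilon$
to (\ref{repr}) with $u=g-f_{n}$. For infinitely many $n$, the other pairs
have $\lambda_{n}$-measure at most $\varepsilon$, and then
\[
c_{n}\left|\int(g-f_{n})\,d\Psi_{n}\right|\leq
2c\varepsilon+(C+1)\varepsilon.
\]

In both cases, use $g/C$ as a test function, and let
$\varepsilon\rightarrow 0$ and $C\rightarrow\kappa(\rho)$. This proves
(\ref{rate}).

If $c_{n}$ does not tend to zero, take $n_{1}<n_{2}<\dots$ with
$c_{n_{k}}\geq a>0$. Given points $x_{k},y_{k}$, put $p_{k}=a/c_{n_{k}}$,
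\[
P_{n_{k}}=p_{k}\delta_{x_{k}}+(1-p_{k})\delta_{o},\qquad
Q_{n_{k}}=p_{k}\delta_{y_{k}}+(1-p_{k})\delta_{o},
\]
and $P_{n}=Q_{n}=\delta_{o}$ for the other $n$. Then
$c_{n_{k}}\Psi_{n_{k}}=a(\delta_{x_{k}}-\delta_{y_{k}})$, and the optimality
follows from Lemma \ref{lem.points}.

\textit{Part B.} By \cite[Theorem C]{agpp}, $\mathcal{F}(\HH)$ contains a
weakly null sequence $\{\mu_{k}\}$ of norm one. By density, we may take the
$\mu_{k}$ finitely supported. Let $m_{k}$ be the common mass of $\mu_{k}^{+}$
and $\mu_{k}^{-}$, and choose $n_{1}<n_{2}<\dots$ with $c_{n_{k}}\geq m_{k}$.
Obtain $P_{n_{k}}$ and $Q_{n_{k}}$ from $\mu_{k}^{+}/c_{n_{k}}$ and
$\mu_{k}^{-}/c_{n_{k}}$ by placing the missing mass at $o$, and put
$P_{n}=Q_{n}=\delta_{o}$ for the other $n$. Then
$c_{n_{k}}\Psi_{n_{k}}=\mu_{k}$, as required. $\blacksquare$

\subsubsection{Proof of Theorem \ref{th2}}

The lower bounds are obvious, and the optimality is shown in Lemma
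\ref{lem.points}. The upper bound in (\ref{W}) is (\ref{rate}) with $c_{n}=1$.
It remains to bound $b:=\limsup_{n}\beta(P_{n},Q_{n})$.

Fix $\eta\in(0,1)$. Along a subsequence, choose $f_{n}$ such that
$\|f_{n}\|_{L}+\|f_{n}\|_{\infty}\leq 1-\eta$,
$\int f_{n}\,d\Psi_{n}\rightarrow(1-\eta)b$, and $\|f_{n}\|_{L}$ converges.
Put $l=\lim\|f_{n}\|_{L}+\eta/2\in(0,1)$. For large $n$, we have
$\|f_{n}\|_{L}\leq l$ and $\|f_{n}\|_{\infty}\leq 1-l$. So $f_{n}/l$ is
$1$-Lipschitz for the metric
\[
\rho'=\min\{\rho,s\},\qquad s=2(1-l)/l.
\]
Let $C>\kappa(\rho')$. Theorem \ref{th4}A, applied to $\rho'$ and $f_{n}/l$,
gives $g$ with $\|g\|_{L}\leq lC$ and
$(P_{n}+Q_{n})\{|g-f_{n}|>\varepsilon\}\leq\varepsilon$ for infinitely many
$n$. Truncating $g$ at the levels $\pm(1-l)$ preserves both properties. Then
$|\int(g-f_{n})\,d\Psi_{n}|\leq 4\varepsilon$ for these $n$, and
$\|g\|_{L}+\|g\|_{\infty}\leq 1+l(C-1)$. Consequently,
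\[
(1-\eta)b\leq\left(1+l(\kappa(\rho')-1)\right)\beta^{\ast}.
\]

It suffices now to show that $1+l(\kappa(\rho')-1)\leq\kappa(\rho_{\beta})$.
This is clear if $\kappa(\rho')=1$. Otherwise, consider any sequences for
which $\sigma=\inf_{n}\rho'(x_{n},y_{n})$ exceeds
$\tau=\sup_{n<m}\rho'(x_{n},y_{m})$. Then $0<\tau<\sigma\leq s$, so
$\rho(x_{n},y_{n})\geq\sigma$ and $\rho(x_{n},y_{m})\leq\tau$ for $n<m$. Since
$2/(2+s)=l$,
\[
\kappa(\rho_{\beta})\geq\frac{\sigma(2+\tau)}{\tau(2+\sigma)}
=1+\frac{2}{2+\sigma}\left(\frac{\sigma}{\tau}-1\right)
\geq 1+l\left(\frac{\sigma}{\tau}-1\right).
\]
The supremum of the ratios $\sigma/\tau$ is $\kappa(\rho')$. $\blacksquare$

\subsubsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

It is enough to check (\ref{schur}) for finitely supported $\mu_{n}$. These
can be written as $c_{n}(P_{n}-Q_{n})$ with finitely supported $P_{n}$ and
$Q_{n}$. Let $\HH\subset M$ be a closed separable set with at least two points
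containing all the supports. It is purely $1$-unrectifiable, its constant
$\kappa$ does not exceed that of $M$, and Lipschitz functions extend from
$\HH$ to $M$. So (\ref{rate}) gives (\ref{schur}) with $c=\kappa(\rho)$. The
sequences $\mu_{n}=\delta_{x_{n}}-\delta_{y_{n}}$ rule out any smaller $c$, as
in Lemma \ref{lem.points}. This proves Corollary \ref{cor1}.

Corollary \ref{cor2} is Theorem \ref{th3}A for the complete separable metric
$\omega\circ\rho$, once we know that this metric is purely $1$-unrectifiable.
Put $\omega_{N}(h)=\min\{Nh,\omega(h)\}$. This function is subadditive, so the
increments of $u=\omega_{N}(\rho(\cdot,p))$ are at most $\omega_{N}(\rho)$.
Hence $u$ is $1$-Lipschitz and flat with respect to $\omega\circ\rho$. Since
$\omega_{N}\rightarrow\omega$ uniformly, (F) applies to each compact subset of
$(\HH,\omega\circ\rho)$. $\blacksquare$

\subsection{Proof of Theorem \ref{th4}\label{sec.select}}

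Dividing the measures and $\varepsilon$ by a large constant, we may assume
that each $\nu_{n}$ has mass at most $1$, and each $\lambda_{n}$ has mass at
most $1/2$.

\subsubsection{Three more lemmas}

As in \cite{ck}, we glue the functions $f_{n}$ together after discarding the
points at which they conflict. The first lemma shows that the only obstruction
is a configuration of the kind appearing in (\ref{kappa}). Its proof is akin
to Bergelson's intersectivity argument \cite{bergelson}.

\begin{Lemma}
\label{lem.ramsey}Let $\nu_{n}$ be measures of mass at most $1$ on finite sets
$S_{n}$. Let $\Gamma_{nm}\subset S_{n}\times S_{m}$ for $n<m$, and let
$\varepsilon>0$. Then there is an infinite set $I\subset\mathbb{N}$ for which
one of the following holds.

\begin{description}
\item[(a)] There are $A_{n}\subset S_{n}$, $n\in I$, such that
$\nu_{n}(S_{n}\setminus A_{n})\leq\varepsilon$, and $\Gamma_{nm}$ does not
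meet $A_{n}\times A_{m}$ for $n<m$ in $I$.

\item[(b)] There are $x_{n},y_{n}\in S_{n}$, $n\in I$, such that
$(x_{n},y_{m})\in\Gamma_{nm}$ for all $n<m$ in $I$.
\end{description}
\end{Lemma}

\textbf{Proof.} Define $T_{m}:S_{m}\rightarrow\{0,1\}^{\mathbb{N}}$ as
follows: the $n$th coordinate of $T_{m}(y)$ is $1$ if and only if $n<m$ and
$(x,y)\in\Gamma_{nm}$ for some $x\in S_{n}$. Let $\Lambda_{m}$ be the image of
$\nu_{m}$ under $T_{m}$, and let $\xi_{n}$ be the coordinate functions on the
compact space $\{0,1\}^{\mathbb{N}}$. Choose an infinite $J\subset\mathbb{N}$
along which $\Lambda_{m}$ converges weakly to a measure $\Lambda$, and
$\xi_{n}$ converges weakly in $L^{2}(\Lambda)$ to a function $\varphi\geq 0$.
All indices below are taken from $J$. Cylinder sets $F$ are both open and
closed, so $\Lambda_{m}(F)\rightarrow\Lambda(F)$.

Suppose that $\varphi=0$. Then $\Lambda\{\xi_{n}=1\}\rightarrow 0$. We can
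choose inductively $n_{1}<n_{2}<\dots$ so that
\[
\Lambda\{\xi_{n_{k}}=1\}<\varepsilon 2^{-k},\qquad
\Lambda_{n_{l}}\{\xi_{n_{k}}=1\}<\varepsilon 2^{-k}\quad\text{for }k<l.
\]
The sets
$A_{n_{l}}=T_{n_{l}}^{-1}\{\xi_{n_{1}}=\dots=\xi_{n_{l-1}}=0\}$ satisfy (a).

Suppose that $\varphi\neq 0$. We construct $n_{1}<n_{2}<\dots$ such that the
cylinders $F_{k}=\{\xi_{n_{1}}=\dots=\xi_{n_{k}}=1\}$, with $F_{0}$ the whole
space, satisfy
\[
\int_{F_{k}}\varphi\,d\Lambda>0,\qquad \Lambda_{n_{k+1}}(F_{k})>0.
\]
The first inequality holds for $k=0$. If it holds for some $k$, then, as
$n\rightarrow\infty$,
\[
\Lambda_{n}(F_{k})\rightarrow\Lambda(F_{k})>0,\qquad
\int_{F_{k}}\xi_{n}\varphi\,d\Lambda\rightarrow
\int_{F_{k}}\varphi^{2}\,d\Lambda>0,
\]
and any large $n$ can serve as $n_{k+1}$.

Choose $y_{n_{l}}\in T_{n_{l}}^{-1}(F_{l-1})$. For each $k<l$, there is
$x_{kl}\in S_{n_{k}}$ with $(x_{kl},y_{n_{l}})\in\Gamma_{n_{k}n_{l}}$. Since
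$S_{n_{1}}$ is finite, $x_{1l}$ is constant on an infinite set of indices
$l>1$. Keep only these indices, repeat the argument with the least of them in
place of $1$, and so on. On the resulting subsequence, $x_{kl}$ does not
depend on $l$. This gives (b). $\blacksquare$\vspace{0.1in}

The second lemma is of the concentration-compactness type \cite{lions};
compare \cite{kalton} and \cite{anpp}.

\begin{Lemma}
\label{lem.split}Let $\nu_{n}$ be measures of mass at most $1$ on $\HH$, and
let $\theta>0$. After passing to a subsequence, there are $R>0$ and compact
sets $K\neq\emptyset$, $K_{1},K_{2},\dots$, any two of them at distance at
least $R$, such that
$\nu_{n}(\HH\setminus(K\cup K_{n}))\leq\theta$ for all $n$.
\end{Lemma}

\textbf{Proof.} Put $\eta=\theta/3$. Let $\{z_{j}\}$ be dense in $\HH$, and
let $U(j,i)$ be the closed $2^{-i}$-neighborhood of $\{z_{1},\dots,z_{j}\}$.
We may assume that all the limits $p(j,i)=\lim_{n}\nu_{n}(U(j,i))$ exist. The
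numbers $p_{i}=\sup_{j}p(j,i)$ decrease to a limit $p$.

Choose $j_{i}$ with $p(j_{i},i)>p_{i}-\eta 2^{-i}$, and put
$U_{i}=U(j_{i},i)$. The union $U_{i}\cup U_{i+1}$ lies in some $U(j,i)$, so
$\limsup_{n}\nu_{n}(U_{i+1}\setminus U_{i})<\eta 2^{-i}$. The set
$V_{i}=U_{1}\cap\dots\cap U_{i}$ contains every point of $U_{i}$ that lies in
none of the sets $U_{k+1}\setminus U_{k}$, $k<i$. Therefore,
$\liminf_{n}\nu_{n}(V_{i})>p-\eta$. Choose $n_{1}<n_{2}<\dots$ and compact
sets $B_{i}\subset V_{i}$ with $\nu_{n_{i}}(B_{i})>p-\eta$. For each $k$, all
but finitely many $B_{i}$ lie in $U_{k}$. So $\{o\}\cup\bigcup_{i}B_{i}$ is
totally bounded, and its closure $K$ is compact. Keeping only the indices
$n_{i}$, we have $\nu_{n}(K)>p-\eta$ for all $n$.

Fix $i$ with $p_{i}<p+\eta$, and put $R=2^{-i-1}$. For a compact $B\supset K$,
the set $B^{R}$ lies in some $U(j,i)$. Hence
$\nu_{n}(B^{R}\setminus K)<2\eta$ for large $n$. We now proceed by induction.
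Let $B$ be the union of $K$ and the sets already chosen. Take the next index
$n$ so large that the last inequality holds, and take a compact
$K_{n}\subset\HH\setminus B^{R}$ carrying all but $\eta$ of
$\nu_{n}(\HH\setminus B^{R})$. $\blacksquare$\vspace{0.1in}

The third lemma sharpens (F) by averaging over widely separated scales, a
device familiar from the theory of $M$-ideals \cite{hww}. Its last assertion
is what keeps the Lipschitz constant from growing in the construction below.

\begin{Lemma}
\label{lem.flat}Let $K$ be compact and purely $1$-unrectifiable, let $u$ be
Lipschitz on $K$, and let $\theta>0$. There are a Lipschitz function $\psi$ on
$K$ and $\delta\in(0,1]$ such that

\begin{description}
\item[(a)] $\|\psi-u\|_{\infty}\leq\theta$;

\item[(b)] $|D\psi(x,y)|\leq\theta$ if $0<\rho(x,y)\leq\delta$;

\item[(c)] for all $x\neq y$, there is $t\in[0,1]$ with
$|D\psi(x,y)-t\,Du(x,y)|\leq\theta$.
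\end{description}
\end{Lemma}

\textbf{Proof.} By scaling, we may assume $\|u\|_{L}\leq 1$. First, $u$ is a
uniform limit of flat $1$-Lipschitz functions. Indeed, let $\{p_{j}\}$ be a
finite $\eta$-net of $K$, and let $u_{j}$ be given by (F) for $p_{j}$ and
$\eta$. The function
\[
v=\min_{j}\left(u(p_{j})+u_{j}-u_{j}(p_{j})\right)
\]
is flat and $1$-Lipschitz, and $u-\eta\leq v\leq u+2\eta$.

Take an integer $N\geq 2/\theta$, and put $\delta_{0}=1$. For $i=1,\dots,N$,
choose a flat $1$-Lipschitz $\psi_{i}$ with
$\|\psi_{i}-u\|_{\infty}\leq\theta\delta_{i-1}/4$, and then
$\delta_{i}\in(0,\delta_{i-1})$, so that
\[
|D\psi_{i}|\leq\theta/2\ \text{ if }\rho\leq\delta_{i},\qquad
|D\psi_{i}-Du|\leq\theta/2\ \text{ if }\rho>\delta_{i-1}.
\]
Put $\psi=(\psi_{1}+\dots+\psi_{N})/N$ and $\delta=\delta_{N}$. Then (a) and
(b) are clear. Given $x\neq y$, let $t$ be the proportion of indices $i$ with
$\rho(x,y)>\delta_{i-1}$. All the other indices, except at most one, satisfy
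$\rho(x,y)\leq\delta_{i}$. So $|D\psi-t\,Du|\leq\theta/2+1/N\leq\theta$ at
$(x,y)$. $\blacksquare$

\subsubsection{Proof of Theorem \ref{th4}A}

Put $\eta=\varepsilon/(C+2)$. For each $n$, take finitely many disjoint
non-empty Borel sets (cells) of diameter at most $\eta$, which carry all but
$\varepsilon/2$ of the mass of $\nu_{n}$. Choose a point in each cell, and
give it the mass of that cell. We obtain a measure on a finite set $S_{n}$.
Apply Lemma \ref{lem.ramsey}, with $\varepsilon/2$, to the sets
\[
\Gamma_{nm}=\{(x,y)\in S_{n}\times S_{m}:\
|f_{n}(x)-f_{m}(y)|>C\rho(x,y)+\eta\}.
\]

Suppose that (b) holds. With $b=\sup_{n}|f_{n}(o)|$, we have for $n<m$ in $I$
\[
C\,|\rho(x_{n},o)-\rho(y_{m},o)|\leq|f_{n}(x_{n})-f_{m}(y_{m})|
\leq 2b+\rho(x_{n},o)+\rho(y_{m},o).
\]
Recall that $C>1$. Fixing $n$, we see that $\{y_{m}\}$ is bounded, and then so
is $\{x_{n}\}$. Hence, after thinning $I$, there are numbers $u,v$ such that
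$|f_{n}(x_{n})-u|\leq\eta/4$ and $|f_{n}(y_{n})-v|\leq\eta/4$ for all
$n\in I$. Put $\sigma=|u-v|-\eta/2$. Since $\|f_{n}\|_{L}\leq 1$ and
$(x_{n},y_{m})\in\Gamma_{nm}$,
\[
\rho(x_{n},y_{n})\geq\sigma,\qquad C\rho(x_{n},y_{m})<\sigma\quad
\text{for }n<m.
\]
So $\sigma>0$, and (\ref{kappa}) gives $\sigma\leq\kappa(\rho)\sigma/C$, which
is impossible.

Thus (a) holds. For all $n,m\in I$, including $n=m$,
\begin{equation}
|f_{n}(x)-f_{m}(y)|\leq C\rho(x,y)+\eta\qquad(x\in A_{n},\ y\in A_{m}).
\label{noconflict}
\end{equation}
If all the $A_{n}$ are empty, take $g=0$. Otherwise, put
\[
g(z)=\inf\{f_{n}(x)+C\rho(x,z):\ n\in I,\ x\in A_{n}\}.
\]
By (\ref{noconflict}), $f_{m}-\eta\leq g\leq f_{m}$ on $A_{m}$. In particular,
$g$ is finite and $\|g\|_{L}\leq C$. On the cell of any point of $A_{m}$, we
have $|g-f_{m}|\leq(C+2)\eta=\varepsilon$. These cells carry all but
$\varepsilon$ of the mass of $\nu_{m}$. $\blacksquare$

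\subsubsection{Proof of Theorem \ref{th4}B}

Fix $C'>\kappa(\rho)$ and $\theta>0$ such that $C'+3\theta\leq C$ and
$6\theta\leq\varepsilon$. Let $\nu_{n}$ be the sum of the two marginals of
$\lambda_{n}$. We pass to subsequences without changing notation.

\textit{Step 1. Separating the compact part.} Take $R$, $K$ and $K_{n}$ from
Lemma \ref{lem.split}. We may assume that
$q_{i}=\lim_{n}\lambda_{n}\{\rho\leq 2^{-i}\}$ exists for each $i$. The
sequence $q_{i}$ is monotone and hence converges. So, replacing $R$ by a
sufficiently small number of the form $2^{-i}\leq 1$, we get
\begin{equation}
\limsup_{n}\lambda_{n}\{\delta<\rho\leq R\}<\theta\quad
\text{for every }\delta>0.  \label{gap}
\end{equation}
Write $\|\cdot\|_{K}$ for the supremum norm on $K$. By the Arzel\`{a}-Ascoli
theorem, we may assume that $f_{n}$ converges uniformly on $K$ to a
$1$-Lipschitz function $f$, and that $\|f_{n}-f\|_{K}\leq\theta R$ for all
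$n$.

Apply Part A with the constants $C'$ and $\theta R$. We obtain a function $G$
with $\|G\|_{L}\leq C'$ such that, along a further subsequence, the sets
$E_{n}=K_{n}\cap\{|G-f_{n}|\leq\theta R\}$ satisfy
\begin{equation}
\nu_{n}(\HH\setminus(K\cup E_{n}))\leq 2\theta.  \label{cover}
\end{equation}

\textit{Step 2. A function on $K$.} Put $h_{0}=f$, $r_{0}=R$, and $n_{0}=0$.
Suppose that a Lipschitz function $h_{k-1}$ on $K$ and the numbers $r_{k-1}$,
$n_{k-1}$ have been chosen. Put $\theta_{k}=2^{-k}\theta r_{k-1}$. Lemma
\ref{lem.flat}, applied to $u=h_{k-1}-f$ and $\theta_{k}$, gives $\psi_{k}$
and $\delta_{k}$. Using (\ref{gap}), choose $n_{k}>n_{k-1}$, and then
$r_{k}\in(0,r_{k-1}]$, so that
\begin{equation}
\|f_{n_{k}}-f\|_{K}\leq\theta_{k}\delta_{k},\qquad
\lambda_{n_{k}}\{\delta_{k}<\rho\leq R\}\leq\theta,\qquad
\lambda_{n_{k}}\{\rho<r_{k}\}\leq\theta.  \label{choice}
\end{equation}
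The last choice is possible because $\lambda_{n_{k}}$ is a finite measure
living off the diagonal. Put
\[
h_{k}=f_{n_{k}}+\psi_{k}\quad\text{on }K.
\]

By Lemma \ref{lem.flat}(a), $\|h_{k}-h_{k-1}\|_{K}\leq 2\theta_{k}$. By Lemma
\ref{lem.flat}(b),
\begin{equation}
|Dh_{k}-Df_{n_{k}}|\leq\theta_{k}\quad\text{if }\rho\leq\delta_{k}.
\label{small}
\end{equation}
If $\rho>\delta_{k}$, then $|Df_{n_{k}}-Df|\leq 2\theta_{k}$ by
(\ref{choice}). In this case, Lemma \ref{lem.flat}(c) shows that $Dh_{k}$ is
within $3\theta_{k}$ of
\[
Df+t\,D(h_{k-1}-f)=(1-t)\,Df+t\,Dh_{k-1}
\]
for some $t\in[0,1]$ depending on the pair of points. Combining the two cases,
we get by induction
\[
\|h_{k}\|_{L}\leq 1+3(\theta_{1}+\dots+\theta_{k})\leq 1+3\theta.
\]

So $h_{k}$ converges uniformly on $K$ to a function $h$ with
$\|h\|_{L}\leq 1+3\theta$, and
\[
\|h-h_{k}\|_{K}\leq 2\sum_{i>k}\theta_{i}\leq 2\theta r_{k}\qquad(k\geq 0).
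\]
For $k=0$, this gives
\begin{equation}
\|h-f_{n}\|_{K}\leq 3\theta R\quad\text{for all }n.  \label{close}
\end{equation}
For $k\geq 1$, together with (\ref{small}), it gives for $x,y\in K$
\begin{equation}
|Dh(x,y)-Df_{n_{k}}(x,y)|\leq 5\theta\quad\text{if }
r_{k}\leq\rho(x,y)\leq\delta_{k}.  \label{slopes}
\end{equation}

\textit{Step 3. Gluing.} From now on, $n$ and $m$ range over $\{n_{k}\}$.
Define
\[
g=h\ \text{ on }K,\qquad g=f_{n}\ \text{ on }E_{n}.
\]
These sets are at distance at least $R$ from each other, and on each of them
$g$ is $(1+3\theta)$-Lipschitz. If $x\in E_{n}$ and $y\in E_{m}$ with
$n\neq m$, then
\[
|g(x)-g(y)|\leq|G(x)-G(y)|+2\theta R\leq(C'+2\theta)\rho(x,y).
\]
If $x\in E_{n}$ and $y\in K$, then by (\ref{close}),
\[
|g(x)-g(y)|\leq|f_{n}(x)-f_{n}(y)|+3\theta R\leq(1+3\theta)\rho(x,y).
\]
Hence $g$ extends to $\HH$ with $\|g\|_{L}\leq C$.

Fix $n=n_{k}$. Discard the pairs $(x,y)$ having a point outside $K\cup E_{n}$,
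and the pairs with $\rho(x,y)<r_{k}$ or $\delta_{k}<\rho(x,y)\leq R$. By
(\ref{cover}) and (\ref{choice}), the discarded set has $\lambda_{n}$-measure
at most $4\theta\leq\varepsilon$. For a remaining pair, there are three
possibilities.

\begin{description}
\item[(i)] $\rho(x,y)\geq R$. Since $|g-f_{n}|\leq 3\theta R$ on
$K\cup E_{n}$, we have $|Dg-Df_{n}|\leq 6\theta$.

\item[(ii)] $\rho(x,y)<R$, and both points lie in $E_{n}$. Then $Dg=Df_{n}$.

\item[(iii)] $\rho(x,y)<R$, and both points lie in $K$. Then
$r_{k}\leq\rho(x,y)\leq\delta_{k}$, and $|Dg-Df_{n}|\leq 5\theta$ by
(\ref{slopes}).
\end{description}

Thus $\lambda_{n_{k}}\{|Dg-Df_{n_{k}}|>\varepsilon\}\leq\varepsilon$ for every
$k\geq 1$. $\blacksquare$

\end{document}
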